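\documentclass[a4paper,11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmz}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\d}{\mathrm d}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\der}{\overrightarrow}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{A short proof of the lifting theorem for Poisson-Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

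\begin{abstract}
Fernandes and Iglesias Ponte proved that a Poisson action of a complete
Poisson-Lie group $G$ on an integrable Poisson manifold $M$ lifts to a twisted
multiplicative hamiltonian action on the symplectic groupoid $\Sigma(M)$. We
give a short proof, valid whether or not $G$ is connected. Lie's second theorem
produces the lift, and one identity between closed 2-forms shows both that it
is Poisson and that it has the expected momentum map. The argument also shows
that the lift is unique.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a Lie group $G$ acts on an integrable Poisson manifold $M$ and
preserves its bracket. Each element of $G$ then gives an automorphism of the
Lie algebroid $T^*M$, which Lie's second theorem turns into an automorphism of
the source 1-connected symplectic groupoid $\Sigma(M)\tto M$. The resulting
action on $\Sigma(M)$ is always hamiltonian \cite{FOR}.

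For a Poisson action $\Psi:G\times M\to M$ of a Poisson-Lie group this argument
fails, because single elements of $G$ need not preserve the bracket. There is
still a candidate for the momentum map: the transpose $j:T^*M\to\gg^*$ of the
infinitesimal action integrates to a groupoid morphism $J:\Sigma(M)\to G^*$
with values in the 1-connected dual group \cite{Xu}. Fernandes and Iglesias
Ponte \cite[Theorems 1 and 2.7]{FI} showed that the action lifts as well when
$G$ is \emph{complete}, that is, when the right dressing action
$(g,u)\mapsto g^u$ of $G^*$ on $G$ is globally defined. We prove their theorem
in the following form, which adds a uniqueness statement.

\begin{thmz}\label{thm:main}
Consider a Poisson action of a complete Poisson-Lie group $G$, not necessarily
connected, on an integrable Poisson manifold $M$. There is exactly one Poisson
map $\Phi:G\times\Sigma(M)\to\Sigma(M)$, written $\Phi(g,x)=gx$, such that
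\begin{equation}\label{eq:lift}
\t(gx)=g\,\t(x),\qquad g\,1_m=1_{gm}.
\end{equation}
It has the following properties:
\begin{enumerate}[(i)]
\item $\Phi$ is an action of $G$;
\item $J$ is a momentum map for this action;
\item $J(gx)={}^gJ(x)$, where $u\mapsto{}^gu$ is the left dressing action on $G^*$;
\item $g(x\cdot y)=(gx)\cdot(g^{J(x)}y)$ whenever $x$ and $y$ are composable.
\end{enumerate}
\end{thmz}

The proof begins with (iv). This property says that $\Phi$, taken as a whole,
is a groupoid morphism, once $G\times\Sigma(M)$ is given the product
$(g,x)\cdot(g^{J(x)},y)=(g,x\cdot y)$. The source fibers of this groupoid are
copies of those of $\Sigma(M)$, so Lie's second theorem applies and yields
$\Phi$. We then check that the symplectic forms $\Omega$ of $\Sigma(M)$ and
$\omega$ of $\Sigma(G)=G\times G^*$ satisfy
\begin{equation}\label{eq:key}
\Phi^*\Omega=(\id\times J)^*\omega+\mathrm{pr}_{\Sigma(M)}^*\Omega.
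\end{equation}
A dimension count in \eqref{eq:key} shows that $\Phi$ is Poisson, and
evaluating \eqref{eq:key} at $g=e$ gives (ii). The action law (i) comes last,
from the uniqueness of Poisson lifts.

The proof in \cite{FI} defines $gx$ by a formula on cotangent paths. One must
check that this formula respects cotangent homotopies. Associativity is then
computed from identities between the two dressing actions. Finally, the action
is compared with a local hamiltonian action, which is supplied by theorems of
Xu \cite{Xu} and Lu \cite{Lu} and is analyzed with the cotangent groupoid. None
of these steps is needed here. We use only Lie's second theorem and the
symplectic form of a symplectic groupoid, both of which are already needed to
state the result.

The closest work to ours is that of Stefanini \cite{St}, to whom the idea of
integrating the cotangent lift on a fibered product is due. He obtains an
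action on $\Sigma(M)$ of a symplectic double groupoid of $G$, also without
connectedness assumptions, by way of $\mathcal{LA}$-groupoids and lifting
properties for Lie algebroid homotopies. For actions without twisting, the use
of Lie's second theorem goes back to Moerdijk and Mr\v{c}un \cite{MM}, and
\'Alvarez \cite{Al} combines it with multiplicative 2-forms to integrate
quotients. Identity \eqref{eq:key} is an instance of the principle that
coisotropic submanifolds, and in particular graphs of complete Poisson maps,
integrate to Lagrangian subgroupoids \cite{Ca,CDW,Za}. We prove it directly, by
the method of characteristics, which Zakrzewski \cite{Za} used for this
principle. Our contribution is to observe that \eqref{eq:key} and the
uniqueness of Poisson lifts suffice, so that no double structure has to be built
and no homotopy has to be lifted.

Section \ref{sec:background} fixes conventions and states the facts that we
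quote. Theorem \ref{thm:main} is proved in Section \ref{sec:actions}. In
Section \ref{sec:applications} we deduce from it the path formula and the 1:1
correspondence of \cite{FI}, as well as the usual description of the dressing
action on $G^*$.

\section{Basic Notions}\label{sec:background}

\subsection{Symplectic groupoids}

In a Lie groupoid, $x\cdot y$ is defined when $\s(x)=\t(y)$. The space of
arrows may be non-Hausdorff, but the base and the source fibers are Hausdorff.
A section $a$ of the Lie algebroid is identified with a right invariant vector
field $\der{a}$, tangent to the source fibers. The same convention applies to
Lie groups.

On a Poisson manifold $(N,\pi)$ we put $\pi^\sharp\al=\pi(\al,\cdot)$ and
$X_f=\pi^\sharp\d f$. The Lie algebroid $T^*N$ has anchor $\pi^\sharp$ and
bracket determined by $[\d f,\d k]=\d\{f,k\}$. The Poisson structure of a
symplectic form $\Omega$ is normalized by $\Omega(\cdot,X_f)=\d f$.

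We quote two standard theorems.

\begin{thm}[Lie's second theorem \cite{MX,MM}]\label{thm:lie}
Let $\HH$ and $\mathcal K$ be Lie groupoids, with $\HH$ source 1-connected.
Every morphism from the Lie algebroid of $\HH$ to that of $\mathcal K$ is
induced by a unique Lie groupoid morphism $\HH\to\mathcal K$.
\end{thm}

\begin{thm}[\cite{MX,CF}]\label{thm:symp}
A source 1-connected Lie groupoid $\Sigma(N)\tto N$ with Lie algebroid $T^*N$
carries a multiplicative symplectic form $\Omega$ for which the units are
Lagrangian, $\t$ is a Poisson map, and
\begin{equation}\label{eq:right}
\Omega(\cdot,\der{\al})=\t^*\al\qquad(\al\in\Omega^1(N)).
\end{equation}
In particular, $\der{\d f}=X_{f\circ\t}$.
\end{thm}

\subsection{Complete Poisson-Lie groups}

Let $(G,\pi_G)$ be a Poisson-Lie group. The bivector $\pi_G$ vanishes at $e$,
and its linearization there is a Lie bracket on $\gg^*$. Let $G^*$ be the
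corresponding 1-connected group. We write $\eta^L$ and $\eta^R$ for the left
and right invariant 1-forms on $G$ defined by $\eta\in\gg^*$, and $\xi^R$ for
the right invariant 1-form on $G^*$ defined by $\xi\in\gg$. One has
$[\eta^L,\zeta^L]=[\eta,\zeta]^L$ \cite{LW}. Completeness of $G$ means that the
vector fields $-\pi_G^\sharp\eta^L$ generate a right action $(g,u)\mapsto g^u$
of $G^*$ on $G$. Note that $e^u=e$.

For complete $G$, consider the action groupoid $G\times G^*\tto G$:
\[
\t(g,u)=g,\qquad \s(g,u)=g^u,\qquad (g,u)\cdot(g^u,v)=(g,uv).
\]
Its source fibers are copies of $G^*$. Its Lie algebroid is $T^*G$, with
\[
\der{\eta^L}_{(g,u)}=\big((\pi_G^\sharp\eta^L)_g,\ \eta u\big),
\]
where $\eta u\in T_uG^*$ is the right translate of $\eta$. So this groupoid is
$\Sigma(G)$, and we denote its symplectic form by $\omega$. No formula for
$\omega$ is needed beyond the following one, which is \eqref{eq:right} at a
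point $(e,u)$:
\begin{equation}\label{eq:omega}
\omega_{(e,u)}\big((\xi,0),(0,w)\big)=\xi^R(w)\qquad(\xi\in\gg,\ w\in T_uG^*).
\end{equation}

\subsection{Poisson actions and hamiltonian actions}

An action $\Psi:G\times M\to M$ is \emph{Poisson} if $\Psi$ is a Poisson map
for the product structure on $G\times M$. We write $\xi_M$ for the generator of
$\exp(\tau\xi)$, and define $j:T^*M\to\gg^*$ by
$\langle j(\al),\xi\rangle=\langle\al,\xi_M\rangle$. Evaluating on the curves
$\exp(\tau\xi)g$ and $g\exp(\tau\xi)$, we see that the pullback of
$\al\in T^*_{gm}M$ to $(g,m)$ is
\begin{equation}\label{eq:pullback}
\Psi^*\al=\big(j(\al)^R_g,\ g^*\al\big)=\big(j(g^*\al)^L_g,\ g^*\al\big).
\end{equation}

Differentiating $\{f,k\}\circ\Psi=\{f\circ\Psi,k\circ\Psi\}$ with respect to
$g$ at $e$ gives
\[
j([\d f,\d k])=[j(\d f),j(\d k)]+X_f\big(j(\d k)\big)-X_k\big(j(\d f)\big).
\]
Thus $j$ is a Lie algebroid morphism, as noted in \cite{Xu}. When $M$ is
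integrable, $J:\Sigma(M)\to G^*$ denotes the groupoid morphism that induces it.

For a complete $G$ acting on itself by left translations, $j$ is the map
$\eta^R_g\mapsto\eta$. In this case we write $J(g,u)={}^gu$. It is the unique
smooth map satisfying
\begin{equation}\label{eq:dress}
{}^g(uv)={}^gu\cdot{}^{g^u}v,\qquad \d_e(u\mapsto{}^gu)=\Ad^*_g,
\end{equation}
where $\Ad_g^*\eta=\eta\circ\Ad_{g^{-1}}$. These are well-known properties of
the \emph{left dressing action} of $G$ on $G^*$. We take them as its
definition, since they make sense for every complete $G$. The usual definition
is recovered in Proposition \ref{prop:dress}.

A \emph{momentum map} for a Poisson action on a symplectic manifold
$(S,\Omega)$ is a map $\mu:S\to G^*$ such that
\begin{equation}\label{eq:momentum}
i_{\xi_S}\Omega=\mu^*\xi^R\qquad(\xi\in\gg).
\end{equation}
The action is \emph{hamiltonian} if it has a momentum map that is equivariant
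for the left dressing action \cite{Lu}.

\begin{rem}
Equation \eqref{eq:momentum} is the momentum map equation of \cite{FI}, written
in terms of $\Omega$. We have chosen the sign of the bivector of $\Omega$ so
that $\t$, which is the equivariant map in \eqref{eq:lift}, is Poisson. With
the opposite choice, made in \cite{FI}, the sign of $\pi_G$ should be reversed
too when one says that the lift is Poisson.
\end{rem}

\section{Integration of Poisson actions}\label{sec:actions}

Throughout this section $G$ is complete, $M$ is integrable, $\Psi$ is a Poisson
action, and $\Sigma=\Sigma(M)$.

\subsection{The lift as a groupoid morphism}

The product $\Sigma(G)\times\Sigma$, with the form $\omega\oplus\Omega$, is the
symplectic groupoid of $G\times M$. Since $J$ and the projection
$\Sigma(G)\to G^*$ are morphisms,
\[
\HH=\big\{\big((g,u),x\big)\in\Sigma(G)\times\Sigma:\ u=J(x)\big\}
\]
is a subgroupoid over $G\times M$. We identify it with $G\times\Sigma$ through
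the embedding $\iota(g,x)=((g,J(x)),x)$. Its structure maps are then
\[
\t_\HH(g,x)=(g,\t(x)),\qquad \s_\HH(g,x)=(g^{J(x)},\s(x)),\qquad
(g,x)\cdot(g^{J(x)},y)=(g,x\cdot y).
\]
The diffeomorphism $(g,x)\mapsto(g^{J(x)},x)$ turns $\s_\HH$ into
$\id\times\s$. Hence \emph{$\HH$ is a source 1-connected Lie groupoid}.

\begin{prop}\label{prop:lift}
The Lie algebroid of $\HH$ consists of the covectors $\Psi^*\al$, and the map
$\Psi^*\al\mapsto\al$ is induced by a groupoid morphism $\Phi:\HH\to\Sigma$
over $\Psi$. Writing $\Phi(g,x)=gx$, we have $ex=x$, and \eqref{eq:lift},
{\rm(iii)} and {\rm(iv)} hold.
\end{prop}

\begin{proof}
The Lie algebroid of $\HH$ is the set of pairs
$(\eta^L_g,\be)\in T^*G\times T^*M$ with $\eta=j(\be)$. By \eqref{eq:pullback}
these are exactly the covectors $\Psi^*\al$. So it is spanned by the sections
$\d(f\circ\Psi)$, which $\Psi^*\al\mapsto\al$ sends to $\d f$. As $\Psi$ is
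Poisson, this assignment preserves anchors and brackets. It is therefore a Lie
algebroid morphism over $\Psi$, and Theorem \ref{thm:lie} gives $\Phi$.

Equations \eqref{eq:lift} and (iv) say that $\Phi$ respects targets, units and
products. The remaining claims follow from the uniqueness in Theorem
\ref{thm:lie}. The morphism $x\mapsto\Phi(e,x)$ induces the identity of $T^*M$,
so $ex=x$. The maps $(g,x)\mapsto J(gx)$ and $(g,x)\mapsto{}^gJ(x)$ are
morphisms $\HH\to G^*$. By the first equality in \eqref{eq:pullback}, both
induce $\Psi^*\al\mapsto j(\al)$, so they are equal.
\end{proof}

\subsection{The pullback of the symplectic form}

Put $p(g,x)=g\,\t(x)$. For $f\in C^\infty(M)$, let $Y_f$ be the right invariant
vector field on $\HH$ defined by the section $\d(f\circ\Psi)$. These vector
fields span $\Ker\d\s_\HH$, and $\Phi$ sends $Y_f$ to $\der{\d f}$. By Theorem
\ref{thm:symp}, $Y_f$ is the restriction to $\HH$ of the hamiltonian vector
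field of $f\circ\Psi\circ(\t\times\t)$ on $\Sigma(G)\times\Sigma$. The
projection $\t\times\id:\Sigma(G)\times\Sigma\to G\times\Sigma$ is Poisson and
is a left inverse of $\iota$. Hence
\[
Y_f=X_{f\circ p}\quad\text{for the product Poisson structure on }G\times\Sigma.
\]
So the next lemma applies with $P=G\times\Sigma$, $q=p$, $\sigma=\s_\HH$, and
$C=G\times M$.

\begin{lem}\label{lem:spread}
Let $P$ be a Poisson manifold and $q:P\to M$ a smooth map. Suppose that the
vector fields $X_{f\circ q}$ span $\Ker\d\sigma$, where $\sigma$ is a
submersion on $P$ with connected fibers. Let $C\subset P$ be the image of a
section of $\sigma$.
\begin{enumerate}[(a)]
\item If a closed form on $P$ has zero contraction with every $X_{f\circ q}$
and pulls back to zero on $C$, then it vanishes.
\item If two Poisson maps $\Phi_1,\Phi_2:P\to\Sigma$ satisfy
$\t\circ\Phi_i=q$ and agree on $C$, then they are equal.
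\end{enumerate}
\end{lem}

\begin{proof}
(a) The form is closed and horizontal, and the fibers are connected. So it is
the pullback under $\sigma$ of a form on the base, and restriction to $C$ shows
that the latter is zero.

(b) Both maps send integral curves of $X_{f\circ q}$ to integral curves of
$X_{f\circ\t}=\der{\d f}$. The latter stay in a source fiber, which is
Hausdorff, so they are determined by their initial points. Every point of $P$
is reached from $C$ by following finitely many integral curves of the
$X_{f\circ q}$.
\end{proof}

\begin{prop}\label{prop:key}
$\Phi^*\Omega=\iota^*(\omega\oplus\Omega)$. In other words, \eqref{eq:key} holds.
\end{prop}

\begin{proof}
Both forms are closed. Both pull back to zero on $G\times M$, because $\Phi$
and $\iota$ send units to units. By \eqref{eq:right}, applied in $\Sigma$ and
in $\Sigma(G)\times\Sigma$,
\[
(\Phi^*\Omega)(\cdot,Y_f)=\d(f\circ\t\circ\Phi)=\d(f\circ p)
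=\big(\iota^*(\omega\oplus\Omega)\big)(\cdot,Y_f).
\]
Now apply Lemma \ref{lem:spread}(a) to their difference.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In view of Proposition \ref{prop:lift}, three things remain to be shown.

\smallskip
\emph{$\Phi$ is Poisson, and is the only Poisson map satisfying
\eqref{eq:lift}.} Let $\overline\Sigma$ denote $\Sigma$ with the form
$-\Omega$. By Proposition \ref{prop:key}, the submanifold
\[
\Lambda=\big\{\big((g,J(x)),\,x,\,gx\big)\big\}\subset
\Sigma(G)\times\Sigma\times\overline\Sigma
\]
is isotropic. Its dimension, $\dim G+2\dim M$, is half that of the ambient
space, so it is Lagrangian. For a locally defined function $F$ on $\Sigma$, the
function
\[
\widetilde F\big((g,u),x,y\big)=F(gx)-F(y)
\]
vanishes on $\Lambda$. Hence so does the bracket of any two such functions.
Since $\t:\Sigma(G)\to G$ is Poisson, on $\Lambda$ this reads
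\[
0=\{\widetilde F_1,\widetilde F_2\}
=\{F_1\circ\Phi,F_2\circ\Phi\}(g,x)-\{F_1,F_2\}(gx).
\]
So $\Phi$ is Poisson. Uniqueness is Lemma \ref{lem:spread}(b).

\smallskip
\emph{$\Phi$ is an action.} We know that $ex=x$. The maps $(gh)x$ and $g(hx)$
from $P=G\times G\times\Sigma$ to $\Sigma$ are compositions of Poisson maps.
They agree on $C=G\times G\times M$, and both have target
$q(g,h,x)=gh\,\t(x)$. We check that Lemma \ref{lem:spread}(b) applies with
\[
\sigma(g,h,x)=\big((gh)^{J(x)},\,h^{J(x)},\,\s(x)\big).
\]
The diffeomorphism $(g,h,x)\mapsto((gh)^{J(x)},h^{J(x)},x)$ preserves $C$ and
turns $\sigma$ into $\id\times\id\times\s$. So $\sigma$ is a submersion with
connected fibers of dimension $\dim M$, and $C$ is the image of a section. The
Poisson map $(g,h,x)\mapsto(gh,x)$ sends $X_{f\circ q}$ to $Y_f$, and
forgetting $g$ sends the value of $X_{f\circ q}$ at $(g,h,x)$ to
$Y_{f\circ g}(h,x)$. Both vectors lie in $\Ker\d\s_\HH$, so
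$\d\sigma(X_{f\circ q})=0$. The vectors $Y_{f\circ g}(h,x)$ span a space of
dimension $\dim M$, so the $X_{f\circ q}$ span $\Ker\d\sigma$. The lemma gives
$(gh)x=g(hx)$.

\smallskip
\emph{$J$ is a momentum map.} Evaluate \eqref{eq:key} at $(e,x)$ on the vectors
$(\xi,0)$ and $(0,v)$. Using $ex=x$ on the left and \eqref{eq:omega} on the
right, we obtain
\[
\Omega(\xi_\Sigma,v)=\omega_{(e,J(x))}\big((\xi,0),(0,\d J(v))\big)=(J^*\xi^R)(v).
\]
This is \eqref{eq:momentum}, and the proof is complete. \qed

\section{Applications}\label{sec:applications}

We keep the assumptions of Section \ref{sec:actions}.

\subsection{Cotangent paths}

A path $x(\tau)$ in a source fiber of $\Sigma$, going from a unit to $x$, has
as right derivative a cotangent path $a(\tau)$, and one writes $x=[a(\tau)]$
\cite{CF}. The next formula is the definition of the lift in \cite{FI}. So the
two actions coincide, and the homotopy invariance of the formula is automatic.

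\begin{cor}
Put $g(\tau)=g^{J(x)J(x(\tau))^{-1}}$. Then $gx=[g(\tau)\,a(\tau)]$, where $G$
acts on $T^*M$ by the cotangent lift.
\end{cor}

\begin{proof}
The path $(g(\tau),x(\tau))$ runs in a source fiber of $\HH$ from a unit to
$(g,x)$. Its right derivative has second component $a(\tau)$, so by
\eqref{eq:pullback} it equals $\Psi^*(g(\tau)a(\tau))$. Now apply $\Phi$.
\end{proof}

\subsection{Twisted multiplicative actions}

The uniqueness statement gives the 1:1 correspondence of \cite{FI}.

\begin{cor}
Suppose that a Poisson action of $G$ on $\Sigma$ has a momentum map $J'$ which
is a groupoid morphism, and that {\rm(iv)} holds with $J'$ in place of $J$.
Then this action is the lift of a unique Poisson action on $M$, and $J'$ is the
corresponding map $J$.
\end{cor}

\begin{proof}
From $gx=g(1_{\t(x)}\cdot x)=(g1_{\t(x)})\cdot(gx)$ we get
$g1_{\t(x)}=1_{\t(gx)}$. So there is a unique action on $M$ for which
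\eqref{eq:lift} holds. It is Poisson because $\t$ is a surjective Poisson map.
By Theorem \ref{thm:main}, the given action is its lift. Finally,
\eqref{eq:momentum} shows that $J$ and $J'$ induce the same Lie algebroid
morphism, so $J=J'$.
\end{proof}

\subsection{The dressing action on the dual group}

The only facts about ${}^gu$ used so far are those in \eqref{eq:dress}. We now
check that they define the usual dressing action, so that nothing about it has
to be assumed when $G$ is disconnected or is not simply connected. We also
recover, for complete $G$, Xu's theorem \cite{Xu} that $J$ is Poisson. Below,
$\ad$ is the derivative of $\Ad$.

\begin{prop}\label{prop:dress}
The map $(g,u)\mapsto{}^gu$ is an action of $G$ on $G^*$. Its generators are
the dressing vector fields $\xi_{G^*}=\pi_{G^*}(\cdot,\xi^R)$, where
$\pi_{G^*}$ is the multiplicative Poisson structure with linearization
$(\zeta,\xi)\mapsto\ad_\zeta\xi$ at $e$. For every Poisson action on an
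integrable $M$, the map $J:\Sigma(M)\to G^*$ is Poisson.
\end{prop}

\begin{proof}
By \eqref{eq:dress}, $u\mapsto{}^eu$ is a homomorphism with derivative the
identity, so ${}^eu=u$. Apply Theorem \ref{thm:main} to the left translations
of $G$. The lift is $g(h,u)=(gh,u)$. Indeed, the first components agree by
\eqref{eq:lift}. The second components are morphisms $\HH\to G^*$ that send
$\Psi^*\al$ to the left trivializations of $\al$ and of $g^*\al$, which are
equal. Thus (iii) reads ${}^{gh}u={}^g({}^hu)$.

Define a 2-tensor $\varpi$ on $G^*$ by $\varpi(\cdot,\xi^R)=\xi_{G^*}$. For any
$M$, let $\Pi$ be the Poisson bivector of $\Sigma(M)$. Then (ii) and (iii) give
\[
\Pi(J^*\zeta^R,J^*\xi^R)=\langle J^*\zeta^R,\xi_\Sigma\rangle
=\varpi(\zeta^R,\xi^R)\circ J,
\]
so $J$ sends $\Pi$ to $\varpi$. For $M=G$ the map $J$ is onto, and hence
$\varpi$ is a Poisson bivector.

Linearizing $-\pi_G^\sharp\eta^L$ at $e$ shows that $g\mapsto g^u$ has
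derivative $\xi\mapsto\xi\circ\Ad_u$ there. So the first identity in
\eqref{eq:dress}, differentiated at $g=e$, becomes
\[
\xi_{G^*}(uv)=\xi_{G^*}(u)\,v+u\,(\xi\circ\Ad_u)_{G^*}(v).
\]
This says that $\varpi$ is multiplicative. By the second identity in
\eqref{eq:dress}, its linearization at $e$ is
$(\zeta,\xi)\mapsto\ad_\zeta\xi$. Therefore $\varpi=\pi_{G^*}$.
\end{proof}

\end{document}
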